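\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Orb}{\overline{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Automatic shifts without primitivity]{Factors and automorphisms of automatic shifts without primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we study automatic shifts in every dimension, assuming neither primitivity nor aperiodicity. M\"ullner and Yassawi proved that an infinite minimal one-dimensional automatic shift is conjugate to a constant length substitution shift. We find a necessary and sufficient condition for this conclusion in general, and show that it is decidable. We prove that conjugacy, factorisation and embedding are decidable for arbitrary automatic shifts with the same expansion matrix, or with any two integer bases. Finally, we show that a transitive automatic shift with an aperiodic point is generated by a substitution over its own automorphism group, and we determine exactly which groups occur.
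\end{abstract}

\maketitle

\section{Introduction}

In this article we ask what remains of the rigidity of constant length substitution shifts when primitivity is dropped. For a primitive substitution of length $r$, M\"ullner and Yassawi \cite{MY} proved that every infinite shift factor is conjugate, by a letter-to-letter code, to a substitution shift whose length is a power of $r$. They also proved that, up to conjugacy, automorphisms come from permutations of letters and from twisted compressions. Cabezas \cite[Theorem 3.26]{Cabezas} extended the first result to aperiodic factors of primitive constant shape substitutions on $\Z^d$. We work with an arbitrary constant shape substitution, with expansion matrix $L$, and with an arbitrary shift factor $Y$, which we call an \emph{automatic shift}.

When is $Y$ again a substitution shift? Some hypothesis is needed: Krawczyk \cite{Krawczyk} has pointed out that a nonminimal automatic shift can lose the odometer as a factor. Theorem \ref{main} gives the complete answer. The shift $Y$ must have a \emph{phase}, which is a factor map onto the odometer whose value at each point is defined only modulo the periods of that point. In addition, a power of $L$ must preserve each group of periods, a condition which always holds in dimension one. Together these conditions are necessary and sufficient, and they can be checked by an algorithm. They hold for minimal aperiodic shifts (Corollary \ref{minimal}), which recovers the two factor theorems above. Example \ref{plane} shows that in dimension two they can fail for an infinite minimal shift.

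Can one decide whether two automatic shifts are conjugate? Fagnot's work \cite{Fagnot} allows one to test a \emph{given} local rule, without minimality; see the account in \cite{DL}. The difficulty is that there are infinitely many rules to test. Following \cite{ST,CQY}, Durand and Leroy \cite{DL} overcame it for minimal substitution shifts, even of variable length. Cabezas and Leroy \cite{CL} did so for primitive aperiodic constant shape substitutions with a common expansion. Bartholdi \cite{Bartholdi} encodes nonprimitive substitution shifts by B\"uchi automata, proposes this as an approach to conjugacy, and notes that the question has been explored only in the primitive case. In Theorems \ref{decide} and \ref{bases} we decide conjugacy, factorisation and embedding for all automatic shifts with a common expansion, or with any two integer bases, in every dimension.

M\"ullner and Yassawi remark that they lack a succinct structure theorem for automorphisms. We obtain one, in Theorem \ref{structure}, by indexing configurations by $G=\Aut(Y)$ instead of $\Z^d$. A transitive automatic shift with an aperiodic point is a coding of a single substitution shift over $G$, on which every automorphism is a translation. Letter permutations and twisted compressions are special cases (Corollary \ref{twist}), now with no assumption of primitivity or on the height. Every finite group is known to occur as $\Aut(Y)/\langle\sigma\rangle$ \cite{LM,DDMP}. In Theorem \ref{groups} we determine all the possibilities for $\Aut(Y)$ itself.

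Some of our tools have precedents. That there are only finitely many subshifts is known in dimension one \cite{MR,BKK}. Proposition \ref{phase} is a form of recognisability up to periods, which is due to Walton \cite{Walton} in a more general setting; see \cite{BSTY} for aperiodic points in dimension one. We give a direct proof, whose counting step is in the spirit of Dekking \cite{Dekking}. The use of first-order logic for automatic sequences is classical \cite{BHMV}. Our encoding of points is of the kind used in \cite{Bartholdi}, where a sequel allowing quantification over $\Z$ is announced. We do not treat substitutions of variable length, and we do not decide conjugacy for two unrelated nonscalar expansions.

\section{Preliminaries}

Fix $d\geq1$. If $\A$ is a finite alphabet, $\Z^d$ acts on $\A^{\Z^d}$ by $(\sigma^vx)(u)=x(u+v)$. A \emph{shift} is a nonempty closed invariant set, and a \emph{subshift} of $X$ is a shift contained in $X$. We write $\Orb(x)$ for the orbit closure of $x$, and $\Stab(x)=\{v:\sigma^vx=x\}$. If $\Orb(x)=X$, we call both $x$ and $X$ \emph{transitive}. In that case $\Stab(x)$ fixes every point of $X$, so all transitive points have the same stabiliser. A point is \emph{aperiodic} if its stabiliser is trivial, and a shift is aperiodic if all its points are.

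A \emph{block map} $\Phi:X\to Y$ is a continuous map commuting with the action. It has a \emph{window}, that is, a finite set $E$ such that $x|_E$ determines $(\Phi x)(0)$. A \emph{code} is a block map with window $\{0\}$. Surjective, injective and bijective block maps are called \emph{factor maps}, \emph{embeddings} and \emph{conjugacies}, and $\Aut(X)$ is the group of self-conjugacies. For finite $E\ni0$, the map $x\mapsto((\sigma^ux)|_E)_u$ is a conjugacy onto a \emph{block presentation} of $X$, and its inverse is a code.

\subsection{Substitution shifts and automatic shifts}

Let $L$ be an integer $d\times d$ matrix whose eigenvalues all have modulus greater than one. Let $F\ni0$ be a set of representatives of $\Z^d/L\Z^d$, called \emph{digits}. When $L$ is an integer $r\geq2$ we take $F=\{0,\ldots,r-1\}^d$. Put $F_0=\{0\}$ and $F_n=F+LF+\cdots+L^{n-1}F$, and define $q_n(v)\in\Z^d$ by $v\in L^nq_n(v)+F_n$.

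A \emph{substitution with expansion $L$} is a map $\theta:\A\to\A^F$. It acts on configurations and on finite patterns by $(\theta x)(Lu+f)=\theta(x(u))(f)$. The power $\theta^n$ has expansion $L^n$ and digits $F_n$.

\begin{definition}
An \emph{$L$-inflation} of a shift $X$ is a continuous map $\omega:X\to X$ such that
\[
\omega\sigma^v=\sigma^{Lv}\omega\quad(v\in\Z^d)\qquad\text{and}\qquad X=\bigcup_{f\in F}\sigma^f\omega(X).
\]
We call $X$ an \emph{$L$-substitution shift} if some substitution is an $L$-inflation of $X$. An \emph{$L$-automatic shift} is the image of an $L$-substitution shift under a block map.
\end{definition}

When $d=1$ and $L=r$, substitution shifts are exactly the usual shifts $X_\theta$, consisting of the sequences each of whose words occurs in some $\theta^n(a)$. Indeed, $\theta$ is an inflation of $X_\theta$ by compactness. Conversely, let $\theta$ be an inflation of $X$, and discard unused letters. For each two-letter word $ab$ of $X$, add a letter whose image is a word of $X$ of length $r$ beginning with $ab$. The resulting substitution $\theta'$ has $X_{\theta'}=X$. If $X$ is minimal, then $\theta$ is already primitive and $X=X_\theta$.

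Choose a norm and $\lambda<1$ with $\|L^{-1}v\|\leq\lambda\|v\|$, and choose $c\geq\frac{\lambda}{1-\lambda}\max_{f\in F}\|f\|$. These choices can be made effectively. Then $\|L^{-n}f\|\leq c$ for $f\in F_n$, so $\|q_n(v)-L^{-n}v\|\leq c$. Put
\[
D_n=\{v\in\Z^d:\|L^{-n}v\|\leq2c\},\qquad B=\{u\in\Z^d:\|u\|\leq4c\}.
\]
The finite sets $D_n\supset F_n$ increase to $\Z^d$, and the triangle inequality gives
\begin{equation}\label{carry}
q_n(F_n+D_n)\subset B,\qquad q_1(F+B)\subset B.
\end{equation}

\begin{lem}\label{recode}
Let $\omega$ be an $L$-inflation of $X$. On the block presentation given by any sufficiently large ball, $\omega$ is a substitution with digits $F$.
\end{lem}

\begin{proof}
Choose $R$ so that $(\omega x)|_F$ is determined by $x$ on the ball of radius $R$. Then $(\omega x)(v)$ is determined by $x$ on the ball of radius $R$ about $q_1(v)$. If $f\in F$ and $\|v\|\leq s$, then $\|q_1(f+v)\|\leq\lambda s+2c$. So when $\lambda s+2c+R\leq s$, the pattern of $x$ on the ball of radius $s$ determines that of each $\sigma^f\omega x$.
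\end{proof}

Thus the choice of $F$ is immaterial, and every automatic shift is the image of a substitution shift under a code.

\begin{lem}\label{finite}
Let $\omega$ be an $L$-inflation of $X$. Then $X$ has finitely many subshifts. For some $m\geq1$, the map $\omega^m$ is an $L^m$-inflation of each of them, and $\Orb(\omega^mx)=\Orb(x)$ for all $x\in X$.
\end{lem}

\begin{proof}
We may assume that $\omega$ is a substitution $\theta$. For a subshift $Z$, let $\Theta(Z)$ be the subshift $\bigcup_{f\in F}\sigma^f\theta(Z)$. For every $n$ we have $Z=\Theta^n(Z')$, where $Z'=\{x\in X:\theta^nx\in Z\}$. By \eqref{carry}, the set of $D_n$-patterns of $Z$ is determined by the set of $B$-patterns of $Z'$. Any finitely many distinct subshifts have distinct sets of $D_n$-patterns when $n$ is large. Hence there are at most $2^{|\A^B|}$ subshifts. The map $\Theta$ is a surjection of this finite set, so some power $\Theta^m$ is the identity. Finally, $\Theta(\Orb(x))=\Orb(\theta x)$.
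\end{proof}

Taking preimages, we see that an $L$-automatic shift has finitely many subshifts, and that each is $L^m$-automatic for some $m$. In particular its transitive points form an open set.

\begin{lem}\label{test}
Let $\theta$ be a substitution and $z\in\A^{\Z^d}$. There is a finite set $U\subset\Z^d$ with the following property, for every $n$. If $\Psi,\Psi'$ are block maps on $\Orb(\theta^nz)$ with window $D_n$, and $\Psi\theta^nz$ and $\Psi'\theta^nz$ agree on $L^nU+F_n$, then they agree everywhere.
\end{lem}

\begin{proof}
Choose $U$ so that every pattern $(\sigma^uz)|_B$ occurs with $u\in U$. By \eqref{carry}, the value of either configuration at $L^nu+f$, for $f\in F_n$, depends only on $f$ and $(\sigma^uz)|_B$.
\end{proof}

The \emph{kernel} of a point $y$ is the set of configurations $u\mapsto y(L^nu+f)$, with $n\geq0$ and $f\in F_n$. We call $y$ \emph{automatic} if its kernel is finite. The following construction is classical; compare \cite{Cobham}.

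\begin{lem}\label{kernel}
If $y$ is automatic, then $y=\tau x$ for a code $\tau$ and a fixed point $x$ of a substitution $\theta$. Moreover $\theta$ is an $L$-inflation of $\Orb(x)$.
\end{lem}

\begin{proof}
Put $x(u)=(z(u))_z$, where $z$ runs over the kernel. The kernel is closed under $z\mapsto z(L\,\cdot+f)$, so $x(Lu+f)$ is a function of $x(u)$ and $f$. This defines $\theta$. The set $\bigcup_f\sigma^f\theta(\Orb(x))$ equals $\Orb(\theta x)=\Orb(x)$.
\end{proof}

\subsection{The odometer}

Let $\Z_L=\varprojlim\Z^d/L^n\Z^d$. This compact group contains $\Z^d$ densely, and it is unchanged when $L$ is replaced by a power. Each of its elements has a unique expansion $\sum_{n\geq0}L^nf_n$ with $f_n\in F$. Multiplication by $L$ is injective on $\Z_L$, and $L^n\Z_L\cap\Z^d=L^n\Z^d$. We call $t\in\Z_L$ \emph{rational} if $(L^m-I)t\in\Z^d$ for some $m\geq1$; the same then holds for all multiples of $m$. An element with an ultimately periodic expansion is rational.

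\begin{lem}\label{odometer}
The group $\Z_L$ is torsion free. For each $N\geq1$ there is $m\geq1$ such that $(L^m-I)t\in\Z^d$ whenever $Nt\in\Z^d$.
\end{lem}

\begin{proof}
The subgroups $\{v\in\Z^d:L^nv\in N\Z^d\}$ increase with $n$, so they are constant from some $n=e$ on. Suppose that $Nt=0$. For $n\geq e$ choose $t_n\in\Z^d$ with $t_n\equiv t\bmod L^n$. Then $Nt_n=L^nv$ with $v\in\Z^d$. Hence $L^ev\in N\Z^d$ and $t_n\in L^{n-e}\Z^d$. Letting $n\to\infty$ gives $t=0$.

It follows that $\{t:Nt\in\Z^d\}/\Z^d$ embeds in $\Z^d/N\Z^d$. The matrix $L$ acts injectively on this finite group, because $Lt\in\Z^d$ implies $t\in\Z^d$. So a power of $L$ acts trivially.
\end{proof}

\section{Block maps between automatic shifts}

A block map is determined by the images of finitely many points. In this section we encode points by infinite words, so that the existence of a block map becomes a question about finite automata.

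\subsection{Definable sets}

Let $Y=\tau(X)$, where $\tau$ is a code and the substitution $\theta$ is an $L$-inflation of $X$. Algorithms receive $\theta$, $\tau$ and the list of $B$-patterns of $X$. For a one-dimensional $X_\theta$ one can use instead the $B$-patterns of the words $\theta^n(a)$, which are easily listed; nothing below changes.

An \emph{address} is a sequence $(f_n,p_n)_{n\geq0}$, where $f_n\in F$, each $p_n$ is a pattern in the list, and
\[
p_n(u)=(\theta p_{n+1})(f_n+u)\qquad(u\in B).
\]
The right side is defined, by \eqref{carry}. Put $t_n=\sum_{i<n}L^if_i$. For each $v\in\Z^d$, the letter $(\theta^np_n)(t_n+v)$ is defined for large $n$, by \eqref{carry}, and does not depend on $n$. Call it $x(v)$. Every finite pattern of $x$ occurs in some $\theta^np_n$, so $x\in X$. Every $x\in X$ has an address: put $x_0=x$, write $x_n=\sigma^{f_n}\theta x_{n+1}$ with $x_{n+1}\in X$, and let $p_n=x_n|_B$.

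We encode a point of $Y$ by any address of any of its preimages. We encode an element of $\Z_L$ by its expansion, and $n\in\N$ by $0^n1000\cdots$. A relation between points of $L$-automatic shifts, elements of $\Z_L$ and natural numbers is \emph{definable} if the set of all encodings of its tuples, read in parallel, is accepted by a B\"uchi automaton.

We use the following facts, which go back to B\"uchi \cite{Buchi}. The languages accepted by such automata are effectively closed under Boolean operations and projections. Their emptiness is decidable, and a nonempty one contains an ultimately periodic word, which can be computed. So a first-order formula built from definable relations defines a definable relation, and sentences are decidable.

Put $E_n=\{v\in\Z^d:q_n(v)\in B\}$. These finite sets increase to $\Z^d$.

\begin{lem}\label{definable}
The relations
\[
s+t=t',\qquad t\in\Z^d,\qquad s\equiv t\bmod L^n,\qquad v\in E_n,\qquad y(v)=a
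\]
are effectively definable.
\end{lem}

\begin{proof}
The carries in an addition lie in $q_n(F_n+F_n)\subset B$, so an automaton can check addition. Congruence modulo $L^n$ is agreement of the first $n$ digits. We have $v\in E_n$ if and only if deleting the first $n$ digits of $v$ leaves the expansion of an element of $B$. These finitely many expansions are ultimately periodic, since $q_1(B)\subset B$. Also $\Z^d=\bigcup_nE_n$.

Let $(f_n,p_n)$ be an address of $x$, let $t=\sum L^nf_n$, and let $(e_n)$ be the expansion of $t+v$. We claim that $x(v)=b$ if and only if there are $N\in\N$, letters $(b_n)_{n\geq0}$ with $b_0=b$, and elements $(u_n)_{n\geq N}$ of $B$, such that
\begin{gather*}
b_n=\theta(b_{n+1})(e_n)\quad(n\geq0),\\
f_n+u_n=Lu_{n+1}+e_n\quad\text{and}\quad b_n=p_n(u_n)\quad(n\geq N).
\end{gather*}
For large $N$ there is a solution with $u_n=q_n(t_n+v)$. In any solution, $u_N=\sum_{j\geq0}L^j(e_{N+j}-f_{N+j})=q_N(t_N+v)$, and so $b_0=(\theta^Np_N)(t_N+v)=x(v)$. This proves the claim. An automaton can guess and check these sequences, and then apply $\tau$.
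\end{proof}

In particular the relations $y'=\sigma^vy$, \ $(\sigma^vy)|_{E_n}=y'|_{E_n}$ and $y'\in\Orb(y)$ are definable. A point $y$ with an ultimately periodic encoding may be used as a parameter in formulas.

Such a point is automatic. Indeed, for each letter $a$, the expansions of those $v$ with $y(v)=a$ are accepted by a B\"uchi automaton. So this language has only finitely many left quotients by finite words. Its quotient by the $n$ digits of $f\in F_n$ encodes $\{u\in\Z^d:y(L^nu+f)=a\}$.

We can therefore compute a \emph{generating list} for $Y$, by which we mean a list of points with ultimately periodic encodings, one transitive in each transitive subshift. To do so, keep choosing such a point whose orbit closure differs from the earlier ones. The process stops by Lemma \ref{finite}.

\subsection{Deciding conjugacy}

\begin{thm}\label{decide}
Let $X$ and $Y$ be $L$-automatic shifts.
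\begin{enumerate}[(i)]
\item It is decidable whether there is a block map, a factor map, an embedding, or a conjugacy from $X$ to $Y$.
\item If $X$ is transitive, there are only finitely many block maps $X\to Y$ up to composition with the maps $\sigma^v$, and representatives can be computed.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $x_1,\ldots,x_N$ be a generating list for $X$. The union of their orbits is dense. Hence points $y_1,\ldots,y_N$ of $Y$ are their images under a block map $\Phi:X\to Y$ if and only if
\begin{equation}\label{local}
\exists n\ \bigwedge_{i,j}\ \forall u,v\in\Z^d\ \Big((\sigma^ux_i)|_{E_n}=(\sigma^vx_j)|_{E_n}\ \Longrightarrow\ y_i(u)=y_j(v)\Big).
\end{equation}
The map $\Phi$ is onto if and only if every point of $Y$ lies in some $\Orb(y_i)$. It is injective if and only if some block map on $\Phi(X)$ sends each $y_i$ to $x_i$, which is \eqref{local} with the two lists exchanged. Quantifying over $y_1,\ldots,y_N$ turns each of the four questions into a decidable sentence.

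(ii) Let $x$ be the transitive point in the generating list. By Lemma \ref{kernel}, $x=\tau z$ with $z=\theta z$. Let $U$ be given by Lemma \ref{test}. Write $Y=\tau'(X')$, where $\tau'$ is a code and $X'$ is a substitution shift for $\theta'$ on the alphabet $\A'$.

Given block maps $\Phi_1,\ldots,\Phi_J$ from $X$ to $Y$, take $n$ so large that $\{v:\|L^{-n}v\|\leq c\}$ is a window for all of them. Write
\[
\Phi_jx=\sigma^{k_j}\tau'(\theta')^nz_j,\qquad k_j\in F_n,\quad z_j\in X'.
\]
The map $\sigma^{-k_j}\Phi_j\tau$ has window $D_n$ and sends $\theta^nz$ to $\tau'(\theta')^nz_j$. If $J>|\A'|^{|U|}$, then $z_j|_U=z_l|_U$ for some $j\neq l$. Lemma \ref{test} gives $\sigma^{-k_j}\Phi_jx=\sigma^{-k_l}\Phi_lx$, so $\Phi_j=\sigma^{k_j-k_l}\Phi_l$.

Thus the set of possible images of $x$, which is definable as in \eqref{local}, is a finite union of orbits. Choose a point in it with an ultimately periodic encoding, remove its orbit, and repeat. For each chosen point, find a witness $n$ in \eqref{local} and tabulate the local rule.
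\end{proof}

For primitive aperiodic substitutions the next corollary is in \cite{CL}. For related results on one-dimensional shifts of linear complexity, see \cite{CK}.

\begin{cor}\label{abelian}
The automorphism group of an automatic shift $Y$ is finitely generated and virtually abelian. If $Y$ is transitive, then $\{\sigma^v:v\in\Z^d\}$ has finite index in $\Aut(Y)$.
\end{cor}

\begin{proof}
The second statement follows from Theorem \ref{decide}. In general $\Aut(Y)$ permutes the finitely many transitive subshifts $Y_i$. So it has a subgroup of finite index which embeds in $\prod_i\Aut(Y_i)$.
\end{proof}

To compare two integer bases we use three classical results, all presented in \cite{BHMV}. Call $y\in\A^{\Z^d}$ \emph{Presburger} if each set $y^{-1}(a)$ is first-order definable in $(\Z,+,<)$.
\begin{itemize}
\item A Presburger point is effectively automatic in every base.
\item A point which is automatic in two multiplicatively independent bases is Presburger (Cobham and Semenov).
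\item It is decidable whether an automatic point is Presburger (Muchnik \cite{Muchnik}). If it is, formulas for it can be found by enumeration.
\end{itemize}
These results are usually stated on $\N^d$. One applies them to each orthant, using the reflections $v_i\mapsto-1-v_i$, which merely permute digits.

\begin{thm}\label{bases}
The conclusions of Theorem \ref{decide} hold when $X$ is $r$-automatic and $Y$ is $s$-automatic, for any integers $r,s\geq2$ and in any dimension.
\end{thm}

\begin{proof}
If $r$ and $s$ have a common power, apply Theorem \ref{decide} to that power. Suppose that they do not. We use lexicographically least points, as in \cite{ARS}.

Order $\Z^d$ by the supremum norm, breaking ties lexicographically. This order is isomorphic to that of $\N$ and is definable in every integer base. Together with an order on the alphabet, it induces a lexicographic order on configurations. For each transitive subshift $Z$ of $Y$, compute a cylinder which meets $Z$ but no proper subshift of $Z$. Let $y_Z$ be the least point of $Z$ in that cylinder. It is transitive in $Z$. Since $\{y_Z\}$ is definable, $y_Z$ is effectively $s$-automatic.

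Let $Y'$ be the union of those $Z$ for which $y_Z$ is Presburger. If $Y'$ is nonempty, then Lemma \ref{kernel} and a disjoint union present it effectively as an $r$-automatic shift.

Let $\Phi:X\to Y$ be a block map, and let $Z$ be a transitive subshift of $\Phi(X)$. Then $Z$ is $r^m$-automatic for some $m$. The description of $y_Z$ as a least point is also a definition in base $r^m$. So $y_Z$ is $r^m$-automatic, and hence Presburger. Thus $\Phi(X)\subset Y'$.

If $Y'$ is empty there are no block maps. Otherwise apply Theorem \ref{decide} to $X$ and $Y'$. A map onto $Y$ requires in addition that $Y'=Y$, that is, that every $Z$ be contained in one of those selected, and this is decidable.
\end{proof}

\section{Phases and topological factors of substitution shifts}

In this section we determine which automatic shifts are conjugate to substitution shifts. We first attach a phase to every inflation, and then show that a phase allows an inflation to pass to a factor.

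\subsection{The phase of an inflation}

Let $\Z^d$ act on $Y\times\Z_L$ by $\sigma^v(y,t)=(\sigma^vy,t+v)$. For $\Gamma\subset Y\times\Z_L$ write
\[
\Gamma(y)=\{t:(y,t)\in\Gamma\},\qquad\Gamma+s=\{(y,t+s):(y,t)\in\Gamma\}.
\]
If $\Gamma$ is closed and invariant, then $\Gamma(y)$ is a union of cosets of the closure $\overline{\Stab(y)}$ in $\Z_L$.

\begin{definition}
An \emph{$L$-phase} of $Y$ is a closed invariant set $\Gamma\subset Y\times\Z_L$ such that each $\Gamma(y)$ is a single coset of $\overline{\Stab(y)}$.
\end{definition}

If $Y$ is aperiodic, a phase is just the graph of a factor map onto $\Z_L$. A translate of a phase is a phase. No proper closed invariant subset of a phase projects onto $Y$. Hence, if $Y=\bigcup_{i=1}^N\Orb(y_i)$ and $\Gamma$ is a phase,
\begin{equation}\label{generate}
\Gamma=\bigcup_i\Orb(y_i,t_i)\qquad\text{for any choice of }t_i\in\Gamma(y_i).
\end{equation}

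Given an $L$-inflation $\omega$ of $X$, put $\hat\omega(x,t)=(\omega x,Lt)$ and
\[
\Gamma_\omega=\bigcap_{n\geq0}\ \bigcup_{f\in F_n}\sigma^f\hat\omega^n(X\times\Z_L).
\]
Thus $(x,t)\in\Gamma_\omega$ if and only if $x\in\sigma^v\omega^n(X)$ whenever $v\in\Z^d$ and $v\equiv t\bmod L^n$. The sets being intersected are compact, invariant and decreasing, and they project onto $X$. So $\Gamma_\omega$ projects onto $X$, we have $\Gamma_{\omega^m}=\Gamma_\omega$, and
\begin{equation}\label{selfsimilar}
\Gamma_\omega=\bigcup_{f\in F}\sigma^f\hat\omega(\Gamma_\omega).
\end{equation}
If $s\in\Z_L$ and $(L-I)s\in\Z^d$, then $\omega'=\sigma^{(L-I)s}\omega$ is another $L$-inflation. Since $(L^n-I)s\equiv-s\bmod L^n$, we have
\begin{equation}\label{translate}
(\omega')^n=\sigma^{(L^n-I)s}\omega^n,\qquad\Gamma_{\omega'}=\Gamma_\omega+s.
\end{equation}

\begin{lem}\label{index}
Let $\theta$ be a substitution, $\tau$ a code and $Z=\Orb(z)$. Put
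\[
K_n=\{k\in\Z^d:\sigma^k\tau\theta^n(Z)=\tau\theta^n(Z)\}.
\]
The group $K_n$ contains $\Stab(\tau\theta^nz)+L^n\Z^d$, with index bounded independently of $n$.
\end{lem}

\begin{proof}
The containment holds because $\tau\theta^n(Z)$ is the closure of the $L^n\Z^d$-orbit of $\tau\theta^nz$. Each coset has a representative $k\in F_n$, and $\sigma^k\tau\theta^nz=\tau\theta^nz_k$ for some $z_k\in Z$. Let $U$ be as in Lemma \ref{test}. If $z_k|_U=z_{k'}|_U$, that lemma applied to $\sigma^k\tau$ and $\sigma^{k'}\tau$ gives $k-k'\in\Stab(\tau\theta^nz)$. So the index is at most $|\A|^{|U|}$.
\end{proof}

\begin{prop}\label{phase}
If $\omega$ is an $L$-inflation of $X$, then $\Gamma_\omega$ is an $L$-phase.
\end{prop}

\begin{proof}
By Lemmas \ref{recode} and \ref{finite}, after passing to a power we may assume that $\omega$ is a substitution $\theta$ with $\Orb(\theta z)=\Orb(z)$ for all $z\in X$. Fix $x\in X$, and put $Z=\Orb(x)$ and $H=\Stab(x)$. Each $\theta^nx$ is transitive in $Z$, so it has stabiliser $H$. In particular $LH\subset H$.

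Let $K_n$ be as in Lemma \ref{index}, with $z=x$ and $\tau=\Id$. The groups $Q_n=K_n/(H+L^n\Z^d)$ have bounded order. Since $LK_n\subset K_{n+1}$, multiplication by $L$ induces maps $Q_n\to Q_{n+1}$.

We claim that these maps are injective for large $n$. The equivalence relations $\theta^n(a)=\theta^n(b)$ on $\A$ increase with $n$, so they are constant for $n\geq n_0$. Let $n\geq n_0$, and let $k\in K_n$ satisfy $Lk\in H+L^{n+1}\Z^d$. Changing $k$ by an element of $L^n\Z^d$, we may assume that $Lk\in H$. Write $\sigma^k\theta^nx=\theta^nz$ with $z\in Z$. Applying $\theta$ gives $\theta^{n+1}x=\theta^{n+1}z$, so $\theta^nx=\theta^nz$. Hence $k\in\Stab(\theta^nx)=H$, which proves the claim.

As the orders are bounded, the maps are bijective for all $n$ from some $n_1$ on. Therefore
\[
K_{n_1+j}\subset L^jK_{n_1}+H+L^{n_1+j}\Z^d\subset H+L^j\Z^d\qquad(j\geq0).
\]
Now let $s,t\in\Gamma_\omega(x)$ and $n=n_1+j$. Write $x=\sigma^u\theta^nz=\sigma^v\theta^nz'$, where $z,z'\in X$, and $u\equiv s$ and $v\equiv t$ modulo $L^n$. Then $\Orb(z)=\Orb(z')=Z$. So the closure of the $L^n\Z^d$-orbit of $x$ equals both $\sigma^u\theta^n(Z)$ and $\sigma^v\theta^n(Z)$. Thus $u-v\in K_n$, and $s-t\in H+L^j\Z_L$. Since $j$ is arbitrary, $s-t\in\overline H$.
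\end{proof}

\subsection{Which automatic shifts are substitution shifts}

\begin{lem}\label{descent}
Let $\omega$ be an $L$-inflation of $X$, let $\tau:X\to Y$ be a factor map, and let $\Gamma=(\tau\times\Id)(\Gamma_\omega)$. There is $n_0\geq1$ such that for every positive multiple $n$ of $n_0$ the following hold.
\begin{enumerate}[(i)]
\item The formula $\Omega(\tau x,t)=(\tau\omega^nx,L^nt)$, for $(x,t)\in\Gamma_\omega$, defines a continuous map $\Omega:\Gamma\to\Gamma$.
\item Suppose that $\Gamma$ is a phase and that $L^n\Stab(y)\subset\Stab(y)$ for all $y\in Y$. Then the first coordinate of $\Omega(y,t)$ depends only on $y$, and it defines an $L^n$-inflation of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the shift
\[
P=\{(x,x')\in X\times X:\Gamma_\omega(x)\cap\Gamma_\omega(x')\neq\emptyset\}.
\]
Each $t\in\Z_L$ is uniquely of the form $f+Lt'$ with $f\in F$. So \eqref{selfsimilar} shows that $\omega\times\omega$ is an $L$-inflation of $P$. Let $n_0$ be a common multiple of the exponents given by Lemma \ref{finite} for $P$ and for $X$.

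The subshift $\{(x,x')\in P:\tau x=\tau x'\}$ is invariant under $\omega^n\times\omega^n$. This says that $\Omega$ is well defined. It is continuous because $\Gamma_\omega\to\Gamma$ is a quotient map of compact spaces.

For (ii), let $\Omega_1$ be the first coordinate of $\Omega$. Since $\omega^nx\in\Orb(x)$, we have $\Omega_1(y,t)\in\Orb(y)$. So this point is fixed by $\Stab(y)$. For $h\in\Stab(y)$ we obtain
\[
\Omega_1(y,t+h)=\Omega_1(\sigma^h(y,t))=\sigma^{L^nh}\Omega_1(y,t)=\Omega_1(y,t).
\]
By continuity, $\Omega_1(y,\cdot)$ is constant on $t+\overline{\Stab(y)}=\Gamma(y)$. The resulting map $\omega_Y:Y\to Y$ satisfies $\omega_Y\tau=\tau\omega^n$. Hence it is continuous and is an $L^n$-inflation.
\end{proof}

\begin{thm}\label{main}
For an $L$-automatic shift $Y$, the following are equivalent.
\begin{enumerate}[(a)]
\item $Y$ is conjugate to an $L^m$-substitution shift for some $m\geq1$.
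\item For some $m\geq1$ there is a bijective code from an $L^m$-substitution shift onto $Y$.
\item $Y$ has an $L$-phase, and there is $m\geq1$ such that $L^m\Stab(y)\subset\Stab(y)$ for all $y\in Y$.
\end{enumerate}
It is decidable whether these conditions hold. If $L$ is an integer, they hold exactly when $Y$ has a phase. If $Y$ is aperiodic, they hold exactly when $\Z_L$ is a factor of $Y$.
\end{thm}

\begin{proof}
Clearly (b) implies (a). Assume (a). Then $Y$ has a phase by Proposition \ref{phase}. By Lemma \ref{finite}, for some $m$ it has an $L^m$-inflation $\omega$ with $\Orb(\omega y)=\Orb(y)$ for all $y$. So $L^m\Stab(y)\subset\Stab(\omega y)=\Stab(y)$, and (c) holds.

Let $y_1,\ldots,y_N$ be a generating list for $Y$. For $\mathbf t\in\Z_L^N$ put $\Gamma^{\mathbf t}=\bigcup_i\Orb(y_i,t_i)$. This set projects onto $Y$, and it contains $(y,t)$ if and only if
\[
\forall n\ \bigvee_i\ \exists v\in\Z^d\ \Big((\sigma^vy_i)|_{E_n}=y|_{E_n}\ \text{ and }\ t_i+v\equiv t\bmod L^n\Big).
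\]
It is a phase if and only if, whenever it contains $(y,s)$ and $(y,t)$,
\[
\forall n\ \exists h\in\Z^d\ \big(\sigma^hy=y\ \text{ and }\ s\equiv t+h\bmod L^n\big).
\]
So the set of $\mathbf t$ for which $\Gamma^{\mathbf t}$ is a phase is effectively definable. By \eqref{generate}, it is nonempty exactly when $Y$ has a phase. Thus the existence of a phase is decidable. Moreover, if there is a phase, there is one of the form $\Gamma^{\mathbf t}$ with every $t_i$ rational.

Assume (c), take such a $\mathbf t$, and choose $M=L^k$ with $(M-I)t_i\in\Z^d$ for all $i$. By Lemma \ref{kernel}, $y_i=\tau_ix_i$ with $x_i=\theta_ix_i$. Let $X$ be the disjoint union of the shifts $\Orb(x_i)$. On the $i$-th piece define
\[
\tau=\tau_i,\qquad\omega=\sigma^{(M-I)t_i}\theta_i^k.
\]
Then $\omega$ is an $M$-inflation of $X$. Since $(x_i,0)\in\Gamma_{\theta_i}$, equation \eqref{translate} gives $(x_i,t_i)\in\Gamma_\omega$. By Proposition \ref{phase} and \eqref{generate}, $\Gamma_\omega=\bigcup_i\Orb(x_i,t_i)$. So its image in $Y\times\Z_L$ is the phase $\Gamma^{\mathbf t}$. Lemma \ref{descent}, with $n$ divisible by the exponent in (c), gives an $M^n$-inflation of $Y$. Lemma \ref{recode} now gives (b).

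It remains to decide the condition on stabilisers. Every stabiliser is one of the groups $H_i=\Stab(y_i)$. We may look for an exponent for each $i$ separately, and then take their product. Take a B\"uchi automaton for $H_i$. The set $\{h\in\Z^d:L^mh\in H_i\}$ is accepted by the same automaton, started in the states reached after reading $m$ zero digits. This set of states is an effectively ultimately periodic function of $m$. So only finitely many inclusions need to be tested.
\end{proof}

The next proposition shows that, in a transitive shift with an aperiodic point, any obstruction to a phase lies in the proper subshifts.

\begin{prop}\label{transitive}
Let $y$ be an aperiodic automatic point, and let $\Gamma=\Orb(y,0)$. Then $\Gamma(z)$ is a singleton for every transitive point $z$ of $\Orb(y)$.
\end{prop}

\begin{proof}
Write $y=\tau x$ with $x=\theta x$, and put $Z=\Orb(x)$. If $k\in\Gamma(y)$, then $\Gamma+k=\Orb(y,k)\subset\Gamma$. So $\Gamma(y)$ is a closed subsemigroup of a compact group, hence a subgroup, and $\Gamma+k=\Gamma$.

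For $v\in\Z^d$, the part of $\Gamma$ on which $t\equiv v\bmod L^n$ projects onto $\sigma^v\tau\theta^n(Z)$. Therefore, if $v\equiv k\bmod L^n$, then $v$ lies in the group $K_n$ of Lemma \ref{index}. As $y$ is aperiodic, the images of $\Gamma(y)$ in $\Z^d/L^n\Z^d$ have bounded order. So $\Gamma(y)$ is finite, and it is trivial by Lemma \ref{odometer}.

If $z$ is transitive, choose $v_j$ such that $\sigma^{v_j}z\to y$ and $v_j$ converges to some $s\in\Z_L$. Then $\Gamma(z)+s\subset\Gamma(y)=\{0\}$.
\end{proof}

In a minimal shift every point is transitive, so we recover the results of \cite{MY} and \cite{Cabezas}.

\begin{cor}\label{minimal}
Every minimal aperiodic $L$-automatic shift satisfies the conditions of Theorem \ref{main}.
\end{cor}

The following examples show how each part of condition (c) can fail.

\begin{example}
Let $d=1$ and
\[
\theta(0)=0000,\quad\theta(\mathtt a)=0\mathtt a00,\quad\theta(\mathtt b)=00\mathtt b0,\quad\theta(\mathtt c)=\mathtt{cabc}.
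\]
Let $\tau$ send $\mathtt a$ and $\mathtt b$ to $1$ and fix the other letters, and put $Y=\tau(X_\theta)$. The fixed point $x=\cdots000.\theta^\infty(\mathtt c)$ is transitive in $X_\theta$. It has $\mathtt a$ at position $\alpha_n=(4^{n+1}-1)/3$ and $\mathtt b$ at position $2\alpha_n$. Both $\sigma^{\alpha_n}\tau x$ and $\sigma^{2\alpha_n}\tau x$ tend to the aperiodic point $\cdots00.100\cdots$.

An $s$-phase of $Y$ would therefore force $\alpha_n\to0$ in $\Z_s$. This is impossible, since $\alpha_{n+1}=4\alpha_n+1$. By Proposition \ref{phase}, $Y$ is not conjugate to a substitution shift of any constant length $s\geq2$.
\end{example}

\begin{example}\label{plane}
Let $d=2$ and $L=2$. Let $Y$ consist of the points $y(i,j)=z(j)+i\bmod2$, where $z$ runs over the Thue--Morse shift. This shift is infinite, and it is automatic by Lemma \ref{kernel}. It is minimal already under $\sigma^{(0,1)}$, and every stabiliser is $2\Z\times\{0\}$.

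The first coordinate of a phase, taken modulo $2$, would be a continuous function on $Y$. It would be invariant under $\sigma^{(0,1)}$, hence constant, and yet $\sigma^{(1,0)}$ would add $1$ to it. So there is no phase, and ``aperiodic'' cannot be replaced by ``infinite'' in Corollary \ref{minimal}.
\end{example}

\begin{example}
Let $L=\operatorname{diag}(2,3)$, and let $Y$ be the orbit of the automatic point $y(i,j)=i+j\bmod2$. Its stabiliser is dense in $\Z_L=\Z_2\times\Z_3$, so $Y\times\Z_L$ is a phase. But the stabiliser contains $(1,1)$ and contains no $L^m(1,1)$ with $m\geq1$.
\end{example}

\section{Substitutions over the automorphism group}

In this section we treat all the automorphisms of a transitive shift at once. We begin by defining substitutions over the groups that can arise.

Let $G$ be a group containing $\Z^d$ as a central subgroup of finite index. We write $\sigma^v$ for $v\in\Z^d$ viewed as an element of $G$. Suppose that $\kappa:G\to\Z_L$ is a homomorphism with $\kappa(\sigma^v)=v$, and put $K=\ker\kappa$ and $\Lambda=\kappa(G)$. The group $K$ meets $\Z^d$ trivially, so it is finite. By Lemma \ref{odometer}, $K$ is the set of elements of finite order, and $\Lambda$ can be viewed as a lattice in $\mathbb Q^d$ containing $\Z^d$.

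Call $M=L^m$ \emph{admissible} if $m\geq1$ and $(M-I)\Lambda\subset\Z^d$. Admissible matrices exist by Lemma \ref{odometer}, and their powers are admissible. For such an $M$ define
\[
\varphi(g)=\sigma^{(M-I)\kappa(g)}g.
\]
This is an endomorphism of $G$ which fixes $K$ pointwise and satisfies $\kappa\varphi=M\kappa$. So it is injective, with image $\kappa^{-1}(M\Lambda)$. The endomorphism attached to $M^n$ is $\varphi^n$. The map $\Lambda/M\Lambda\to\Z_L/M\Z_L$ is a surjection between groups of the same order, hence a bijection. So $\{\sigma^f:f\in F_m\}$ is a transversal for $\varphi(G)$ in $G$.

For a finite alphabet $\C$, let $G$ act on $\C^G$ by $(hw)(g)=w(gh)$.

\begin{definition}
A \emph{$G$-substitution} is a map $\eta:\C\to\C^S$, where $S$ is a transversal for $\varphi(G)$ in $G$. It acts on $\C^G$ by
\[
(\eta w)(s\varphi(g))=\eta(w(g))(s)\qquad(s\in S,\ g\in G).
\]
\end{definition}

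We have $\eta(hw)=\varphi(h)\eta(w)$. If $T$ is a transversal for $\Z^d$ in $G$, the \emph{compression} $w\mapsto((\sigma^vw)|_T)_v$ identifies $\C^G$ with a full shift over $\Z^d$, on the alphabet $\C^T$. In this way we regard nonempty closed $\Z^d$-invariant subsets of $\C^G$ as shifts.

The homomorphism $\kappa$ below extends the one used for minimal shifts in \cite{CQY,MY}.

\begin{thm}\label{structure}
Let $Y$ be a transitive $L$-automatic shift containing an aperiodic point, and let $G=\Aut(Y)$.
\begin{enumerate}[(i)]
\item The group $\Z^d$ is central and of finite index in $G$, and there is a homomorphism $\kappa:G\to\Z_L$ with $\kappa(\sigma^v)=v$.
\item For some admissible $M$ there are a $G$-substitution $\eta$, a fixed point $w$ of $\eta$, and a letter map $\rho$, with the following properties. The formula $(\rho w')(v)=\rho(w'(\sigma^v))$ maps $W=\overline{Gw}$ onto $Y$. This map commutes with the action of $G$, and it is one-to-one over the dense open set of transitive points.
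\item The map $\rho:W\to Y$ can be chosen bijective if and only if $Y$ satisfies the conditions of Theorem \ref{main}.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $y$ be an automatic transitive point. It is aperiodic, so $\Z^d$ embeds in the centre of $G$. The index is finite by Corollary \ref{abelian}. Put $\Gamma=\Orb(y,0)$. By Proposition \ref{transitive} we can define $\kappa$ by $\Gamma(gy)=\{\kappa(g)\}$, and then $\kappa(\sigma^v)=v$.

The map $g\cdot(z,t)=(gz,t+\kappa(g))$ commutes with $\Z^d$ and sends $(y,0)$ into $\Gamma$, so it maps $\Gamma$ into $\Gamma$. Applying it to $(hy,\kappa(h))$ shows that $\kappa(gh)=\kappa(g)+\kappa(h)$. In particular $G$ acts on $\Gamma$.

(ii) Write $y=\tau x$ with $x=\theta x$, and let $X=\Orb(x)$. By Proposition \ref{phase} and \eqref{generate}, $\Gamma=(\tau\times\Id)(\Gamma_\theta)$. Let $M=L^m$ be admissible, and let $T\ni\Id$ be a transversal for $\Z^d$ in $G$.

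Take the disjoint union of copies of $X$ indexed by $T$. On the copy indexed by $g$, use the inflation $\sigma^{(M-I)\kappa(g)}\theta^m$ and the factor map $g\tau$. By \eqref{translate}, the phase of this copy is $\Gamma_\theta+\kappa(g)$, and its image in $Y\times\Z_L$ is $g\cdot\Gamma=\Gamma$. Apply Lemma \ref{descent} to the union, and replace $m$ by the resulting multiple. We obtain a continuous map $\Omega:\Gamma\to\Gamma$ such that
\[
\Omega\big(g\cdot(\tau x',t)\big)=\varphi(g)\cdot(\tau\theta^mx',Mt)\qquad\big(g\in T,\ (x',t)\in\Gamma_\theta\big).
\]
The case $g=\Id$ shows that $\Omega$ fixes $(y,0)$ and that $\Omega\sigma^v=\sigma^{Mv}\Omega$. It follows that
\begin{equation}\label{commute}
\Omega(g\cdot p)=\varphi(g)\cdot\Omega(p)\qquad(g\in G,\ p\in\Gamma).
\end{equation}

For $p\in\Gamma$, let $\chi(p)$ be the sequence whose $n$-th term, for $n\geq0$, is the restriction to $F_{mn}$ of the first coordinate of $\Omega^np$. If $p=(\tau x',t)$ with $(x',t)\in\Gamma_\theta$, and $a=x'(0)$, then
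\[
\chi(p)=\big(\tau\theta^{mn}(a)\big)_{n\geq0}.
\]
So $\chi$ is a continuous map onto a finite set $\C$. For $f\in F_m$, the $n$-th term of $\chi(\sigma^f\Omega p)$ is the part of $\tau\theta^{m(n+1)}(a)$ lying on $M^nf+F_{mn}$. Hence
\[
\eta(\chi(p))(\sigma^f)=\chi(\sigma^f\Omega p)\qquad(f\in F_m)
\]
defines a $G$-substitution on $\C$.

Define $\Psi:\Gamma\to\C^G$ by $\Psi(p)(g)=\chi(g\cdot p)$. This map is continuous and commutes with $G$, and \eqref{commute} gives $\Psi\Omega=\eta\Psi$. So $w=\Psi(y,0)$ is fixed by $\eta$. The set $W=\Psi(\Gamma)$ is the closure of both the $\Z^d$-orbit and the $G$-orbit of $w$. In particular $\eta$ is an $M$-inflation of $W$.

Let $\rho$ read the term $n=0$ of a letter of $\C$. Then $\rho\Psi(z,t)=z$. So $\rho$ is onto and commutes with $G$. It is one-to-one over transitive points by Proposition \ref{transitive}.

(iii) If $\rho$ is bijective, then $Y$ has an $M$-inflation, and Lemma \ref{recode} applies. Conversely, suppose that condition (c) of Theorem \ref{main} holds. A translate of a phase contains $(y,0)$, so $\Gamma$ is a phase by \eqref{generate}. We may then choose the multiple of $m$ above so that Lemma \ref{descent}(ii) applies. Now $\chi(z,t)$ depends only on $z$, and hence so does $\Psi(z,t)$. Thus $\rho$ is injective.
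\end{proof}

In dimension one, this extends the description of automorphisms in \cite{MY} to nonprimitive substitutions. In the terminology of that paper, passing from $\Phi$ to $\Phi^k$ is a $k$-compression, and composing with $\beta$ is a twist.

\begin{cor}\label{twist}
Let $Y$ be an infinite transitive one-dimensional substitution shift of length $r$.
\begin{enumerate}[(i)]
\item $Y$ is conjugate to a substitution shift on which all automorphisms of finite order are letter permutations commuting with the substitution.
\item There are $\Phi,\beta\in\Aut(Y)$ and $k\geq1$ coprime to $r$ such that $\sigma=\Phi^k\beta$, and every automorphism is a power of $\Phi$ times an element of finite order. The system $(Y,\Phi)$ is conjugate to a substitution shift on which $\beta$ is a letter permutation commuting with the substitution.
\end{enumerate}
In both cases the length of the substitution is a power of $r$.
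\end{cor}

\begin{proof}
Identify $Y$ with $W$, by Theorem \ref{structure}. The group $K$ commutes with $\eta$. Recode $y\in Y$ as $n\mapsto((hy)(n))_{h\in K}$. Then $K$ acts by letter permutations, and it continues to do so on any block presentation. Lemma \ref{recode} gives (i).

We have $\Lambda=\frac1k\Z$, and $k$ is coprime to $r$ because $\frac1k\in\Z_r$. Choose $\Phi$ with $\kappa(\Phi)=\frac1k$, so that $G=K\langle\Phi\rangle$. The element $\beta=\Phi^{-k}\sigma$ lies in $K$ and commutes with $\Phi$. Write its order as $ab$, where $a$ divides a power of $r$ and $b$ is coprime to $r$. Choose $j$ with $jk\equiv1\bmod a$. Replacing $\Phi$ by $\Phi\beta^j$ replaces $\beta$ by $\beta^{1-jk}$, so we may assume that $\beta^b=\Id$.

Replace $\eta$ by a power so that $M\equiv1\bmod kb$. Then
\[
\varphi(\Phi)=\sigma^{(M-1)/k}\Phi=\Phi^M,
\]
so $\eta\Phi=\Phi^M\eta$. Also $\sigma^f\eta(W)=\Phi^{kf}\eta(W)$, since $\beta\eta(W)=\eta(W)$. The map $w'\mapsto((\Phi^nw')|_K)_{n\in\Z}$ conjugates $(W,\Phi)$ to a shift on which $\beta$ permutes letters. We have just shown that $\eta$ is an $M$-inflation of this shift. Lemma \ref{recode} gives (ii).
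\end{proof}

Finally, we show that Theorem \ref{structure}(i) is the only restriction on the group.

\begin{thm}\label{groups}
Let $G$ be a group containing $\Z^d$. The following are equivalent.
\begin{enumerate}[(a)]
\item There are a transitive $L$-automatic shift $Y$ and an isomorphism $G\to\Aut(Y)$ sending each $v\in\Z^d$ to $\sigma^v$.
\item The same holds for a minimal aperiodic $L^m$-substitution shift $Y$, for some $m\geq1$.
\item The subgroup $\Z^d$ is central and of finite index, and the inclusion $\Z^d\to\Z_L$ extends to a homomorphism $\kappa:G\to\Z_L$.
\end{enumerate}
\end{thm}

When $d=1$ and $L=r$, the last requirement in (c) says that $\sigma$ generates a subgroup of index coprime to $r$ in the quotient of $G$ by its torsion subgroup.

\begin{proof}
If (b) holds, $Y$ has a transitive point whose kernel for $L^m$ is finite. Its kernel for $L$ is obtained from this one by applying at most $m-1$ maps $z\mapsto z(L\,\cdot+f)$, so it is finite too. Lemma \ref{kernel} gives (a). If (a) holds, $\Z^d$ acts faithfully, so transitive points are aperiodic, and Theorem \ref{structure} gives (c). We now assume (c) and prove (b).

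\emph{The substitution.} Let $P$ be a half-open fundamental parallelepiped for $\Lambda$ with $0$ in its interior. Let $\delta$ be its diameter, and put $B_0=\{u\in\Lambda:\|u\|\leq3\delta\}$. For admissible $M=L^m$, the set $\Delta=\Lambda\cap MP$ is a transversal for $\Lambda/M\Lambda$, and so for $\Z_L/M\Z_L$.

Take $m$ so large that $\lambda^m\leq\frac12$, that $B_0\subset\Delta$, and that $\Delta\cap\Z^d$ contains distinct elements $e_k$, $k\in K$, with $e_1=0$. For each $e\in\Delta$ choose $a(e)\in\kappa^{-1}(e)$, subject to
\[
a(e_k)=\sigma^{e_k}k\qquad(k\in K).
\]
Fix $N>|K|^{|B_0|}$, and let $\C=\{*\}\cup\Z/N\Z$. Define a $G$-substitution by
\[
\eta(*)(a(e))=*,\qquad
\eta(i)(a(e))=\begin{cases}i+1&\text{if }e=0,\\0&\text{if }e\neq0,\end{cases}\qquad(i\in\Z/N\Z).
\]

Let $W_0\subset\C^G$ consist of the configurations with exactly one entry other than $*$ in each set $\kappa^{-1}(u)$, $u\in\Lambda$. We call this entry the \emph{mark over $u$}; it has a position and a label. We have $\eta(W_0)\subset W_0$ and $G=\Z^d\varphi^n(G)$. So
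\[
W=\bigcap_nG\eta^n(W_0)=\bigcap_n\ \bigcup_{f\in F_{mn}}\sigma^f\eta^n(W_0)
\]
is a $G$-invariant shift, and $\eta$ is an $M$-inflation of it. The group $K$ acts freely on $W$, as one sees from the position of the mark over $0$.

\emph{Its phase.} Let $(w,t)\in\Gamma_\eta$. Expand $t=\sum M^i\varepsilon_i$ with $\varepsilon_i\in\Delta$, put $t_n=\sum_{i<n}M^i\varepsilon_i$, and fix $g_n\in\kappa^{-1}(t_n)$. Since $\varphi^n(G)=\kappa^{-1}(M^n\Lambda)$, we can write
\[
w=g_n\eta^n(w_n),\qquad w_n\in W.
\]
For $u\in\Lambda$, put $u_0=u$ and define $u_{n+1}\in\Lambda$ and $\varepsilon_n'\in\Delta$ by $u_n+\varepsilon_n=Mu_{n+1}+\varepsilon'_n$. Then $(\varepsilon'_n)$ is the expansion of $u+t$. The definition of $\eta$ gives two facts.
\begin{enumerate}[(1)]
\item The position of the mark of $w$ over $u$ is a bijective function of the position of the mark of $w_n$ over $u_n$. This function depends only on $u$, $n$ and $g_n$.
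\item If $u+t\neq0$, the label of the mark of $w$ over $u$ is $\nu(u+t)\bmod N$, where $\nu(s)=\max\{j:s\in M^j\Z_L\}$.
\end{enumerate}

Given a nonzero $v\in\Z^d$, choose $u$ with $\nu(u+t)=\nu(v)+1$. By (2) the labels over $u$ and $u+v$ differ. So $W$ is aperiodic. By Proposition \ref{phase}, $\Gamma_\eta$ is the graph of a factor map $\pi:W\to\Z_L$. From $gw=gg_n\eta^n(w_n)$ we get $\pi(gw)=\pi(w)+\kappa(g)$.

We have $\|u_{n+1}\|\leq\frac12\|u_n\|+\delta$, so $u_n\in B_0$ for large $n$. By (1) and (2),
\begin{equation}\label{small}
|\pi^{-1}(t)|\leq|K|^{|B_0|}<N\qquad\text{for }t\notin\Lambda.
\end{equation}
Now fix $t\notin\Lambda$ with infinitely many zero digits. If $u_n\in B_0\subset\Delta$ and $\varepsilon_n=0$, then $u_j=0$ for all $j>n$. So for this $t$ each sequence $(u_n)$ is eventually zero, and $|\pi^{-1}(t)|\leq|K|$. Hence $\pi^{-1}(t)$ is a single $K$-orbit.

\emph{The minimal subshift.} Let $Y$ be a minimal subshift of $W$. Then $\pi(Y)=\Z_L$, so there is $w\in Y\cap\pi^{-1}(t)$. If $\varepsilon_n=0$, we may take $g_{n+1}=g_n$, and then
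\[
\sigma^{M^ne_k}w=g_n\eta^n\big(\sigma^{e_k}\eta(w_{n+1})\big)\qquad(k\in K).
\]
If the mark of $w_{n+1}$ over $0$ is at $h\in K$, then the mark of $\sigma^{e_k}\eta(w_{n+1})$ over $0$ is at $kh$. By (1), the $|K|$ points $\sigma^{M^ne_k}w$ have their marks over $0$ at different positions. Since $M^ne_k\to0$ in $\Z_L$, taking limits along a subsequence of such $n$ gives $|K|$ distinct points of $Y\cap\pi^{-1}(t)$.

So every minimal subshift of $W$ contains $\pi^{-1}(t)$. Hence $Y$ is the only one, and it is $G$-invariant. The action of $G$ on $Y$ is faithful, since $\pi$ detects $\kappa$ and $K$ acts freely. By Lemmas \ref{recode} and \ref{finite}, $Y$ is conjugate to a substitution shift whose expansion is a power of $L$.

\emph{Its automorphisms.} Fix a nonzero $e\in\Delta$ and $i\in\Z/N\Z$. Take points of $Y$ in $\pi^{-1}(M^je)$, with $j\to\infty$ and $j\equiv i\bmod N$. By (2), any limit of them is a point of $Y\cap\pi^{-1}(0)$ whose mark over $0$ has label $i$. With \eqref{small} and $G$-invariance, this shows that
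\[
\Lambda=\{s\in\Z_L:|Y\cap\pi^{-1}(s)|\geq N\}.
\]
Let $\Phi\in\Aut(Y)$. The function $\pi\Phi-\pi$ is continuous and invariant, so it is a constant. Translation by this constant preserves the sizes of fibres, so the constant lies in $\Lambda$. After composing $\Phi$ with an element of $G$, we may assume that it is $0$. Then $\Phi w\in\pi^{-1}(t)$, so $\Phi w=kw$ for some $k\in K$. By minimality $\Phi=k$. Thus $\Aut(Y)=G$.
\end{proof}

\end{document}
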